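\documentclass[11pt]{article}

\usepackage{a4wide,amsmath,amssymb,amsthm}

\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\Om{\Omega}
\def\p{\partial}
\def\fm{{\mathfrak m}}
\def\fg{{\mathfrak g}}
\def\Gr{\mathop{\mathit{Gr}}\nolimits}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}

\begin{document}

\begin{center}
{\Large\scshape Noncommutative differential forms from a deformed de Rham operator}
\vskip 7mm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By a theorem of P.~\v Severa, odd Poisson structures on a supermanifold classify the
filtered deformations of its algebra of differential forms. We give a short and
elementary proof. We add an odd Laplacian to the de Rham differential and correct the
sum, degree by degree, to an operator $D$ with $D^2=0$. The deformed algebra is then
generated by the functions $f$ and the commutators $[D,f]$.

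The proof uses no symplectic groupoid, no semidensities and no
Poincar\'e--Birkhoff--Witt theorem.

{\em MSC2020:} 58A10, 53D55, 58A50, 17B35

{\em Keywords:} differential forms, odd Poisson structure, odd Laplacian
\end{abstract}

\section{Introduction}

The algebra of differential forms can be recovered from the action of the functions and
of the de Rham operator on it:

\begin{center}
\begin{tabular}{r|l}
function $f$ & multiplication by $f$\\
1-form $df$ & the operator $[d,f]$\\
product & composition\\
differential & supercommutator with $d$
\end{tabular}
\end{center}

\noindent The right column gives a differential algebra for any odd operator $D$ with
$D^2=0$ in place of $d$. We use this remark to prove \v Severa's classification of the
filtered deformations of differential forms \cite[Theorem 1]{Se1}.

The substance of that theorem is that every odd Poisson structure comes from a
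deformation. \v Severa obtains the deformation as a convolution algebra. This requires
a local symplectic groupoid, Khudaverdian's operator on semidensities, and the
composition law for $\de$-semidensities of Lagrangian relations (treated in detail,
with orientations, in \cite{Se2}). He also mentions a direct verification, which he does
not write out. If one defines the algebra by generators and relations (compare
\cite{TT}), the thing to verify is that it does not collapse. This is a
Poincar\'e--Birkhoff--Witt (PBW) theorem, of the kind proved for Lie algebroids by
G.~Rinehart \cite{Ri}; see \cite{La} for the super case.

For an algebra of operators as above, associativity and the Leibniz rule are automatic,
and applying the operators to the form $1$ shows that nothing collapses. We are left with
one equation, $D^2=0$, for one operator. It can be solved one degree at a time, and the
compatibility condition at each step is just $D^2D=DD^2$.

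The tools are old. The link between the Jacobi identity and the order of the square of an
odd operator goes back to J.-L.~Koszul \cite{Ko}; we use it in the form stated by
H.~Khudaverdian and Th.~Voronov \cite[\S4.1]{KV}. Calculi in which $[f,dg]$ is related
to an antibracket were considered in \cite{DM}. Removing a curvature step by step with a
Koszul homotopy is familiar from B.~Fedosov's work \cite{Fe}. There are related
recursions for formal symplectic realizations \cite{Ku}, and Koszul duality underlies
the proofs of PBW in \cite{BG,Ge}. What we add is the operator $D$ of Section 4 and the
way the theorem follows from it. No result of these papers is assumed below.

\section{Filtered deformations and odd brackets}

Let $X$ be a supermanifold, $R=C^\infty(X)$, and $\Om=\Om(X)=\bigoplus_n\Om^n$ its
algebra of differential forms. Recall that the $R$-modules $\Om^n$ are projective, that
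$\Om^1$ is spanned by the forms $f\,dg$, and that $\Om$ is the free supercommutative
$R$-algebra on $\Om^1$. Algebras are unital superalgebras, $|a|$ is the parity of $a$,
$d$ is odd, and $[\,,]$ is the supercommutator.

A {\em filtered deformation} of $\Om$ consists of a filtered algebra
$A=\bigcup_{n\ge0}F^n$, an odd derivation $\de$ with $\de^2=0$ and
$\de F^n\subset F^{n+1}$, and an identification of differential graded algebras
$\Gr A=\Om$. In particular $F^0=R$. Isomorphisms of deformations must respect the
identification. An {\em odd Poisson structure} is an odd bilinear bracket on $R$ such that
each $H_f=\{f,\cdot\}$ is a derivation and
$$\{f,g\}=-(-1)^{(|f|+1)(|g|+1)}\{g,f\},\qquad H_{\{f,g\}}=[H_f,H_g].$$
The last equation is the Jacobi identity.

\begin{thm}[\v Severa]\label{main}
The formula
\begin{equation}\label{rel}
\{f,g\}=[f,\de g]\qquad(f,g\in R)
\end{equation}
defines a bijection from the isomorphism classes of filtered deformations of $\Om(X)$ to
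the odd Poisson structures on $X$. It is natural: if $A$ and $A'$ are filtered
deformations of $\Om(X)$ and $\Om(X')$, and $\phi:X'\to X$ is a Poisson map, then the
pullback of functions extends uniquely to a morphism of differential filtered algebras
$A\to A'$.
\end{thm}

In this section we prove everything except surjectivity, which is left for Section 5.
Both parts use the following two lemmas.

\begin{lem}\label{jac}
Let $E$ be an algebra containing $R$, and $\de$ an odd derivation of $E$ such that
$\{f,g\}:=[f,\de g]$ lies in $R$ for all $f,g\in R$. This bracket satisfies all the axioms
above except possibly the Jacobi identity, which holds if and only if
$[[f,\de^2g],h]=0$ for all $f,g,h\in R$.
\end{lem}
\begin{proof}
Applying $\de$ to $[f,g]=0$ we get
\begin{equation}\label{ham}
[\de f,g]=(-1)^{|f|+1}H_fg.
\end{equation}
This gives the symmetry of the bracket and shows that $H_f$ is a derivation. Applying
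$\de$ to the definition of the bracket we get
\begin{equation}\label{dd}
\de\{f,g\}=[\de f,\de g]+(-1)^{|f|}[f,\de^2g].
\end{equation}
By (\ref{ham}), the supercommutator of this equation with $h$ reads
$$H_{\{f,g\}}h=[H_f,H_g]h+(-1)^{|g|}[[f,\de^2g],h].$$
The last claim follows.
\end{proof}

Since our functions are smooth rather than polynomial, we need a condition that turns the
Leibniz rule into the chain rule. Let $\fm_p\subset R$ be the maximal ideal of a point $p$.
Call an $R$-module $M$ {\em separated} if $\bigcap_{p,k}\fm_p^kM=0$ (a variant of the
geometric modules of \cite{Ne}). For any map $X'\to X$ the $R$-module $\Om(X')$ is
separated, because a form with zero Taylor series at every point is zero. Products and
submodules of separated modules are separated.

\begin{lem}\label{onto}
In the situation of Lemma \ref{jac}, suppose that $\de^2=0$ and that the left $R$-module
$E/R$ is separated. Let $B^n\subset E$ be the span of the products
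$f_0\,\de f_1\cdots\de f_k$ with $f_i\in R$ and $k\le n$. Then $B=\bigcup B^n$ is a
differential filtered algebra, and there is a surjective morphism of differential graded
algebras
$$\Om\to\Gr B,\qquad f_0\,df_1\cdots df_n\mapsto f_0\,\de f_1\cdots\de f_n \bmod B^{n-1}.$$
\end{lem}
\begin{proof}
We have $[f,\de g]\in B^0$ and, by (\ref{dd}), $[\de f,\de g]\in B^1$. So $B$ is a
differential filtered algebra, and $\Gr B$ is supercommutative and generated over $R$ by
the separated module $M=B^1/R$. As $\Om$ is free on $\Om^1$, it is enough to check that
$\sum f_a\,dg_a=0$ implies $\sum f_a\,\de g_a=0$ in $M$.

Fix $p$ and $k$, and choose $x^i\in\fm_p$ which are coordinates near $p$. By Taylor's
formula each $g_a$ is a polynomial in the $x^i$ modulo $\fm_p^{k+1}$. The Leibniz rule
therefore gives
$$\sum f_a\,dg_a\equiv\sum c_i\,dx^i \bmod \fm_p^k\Om^1,\qquad
\sum f_a\,\de g_a\equiv\sum c_i\,\de x^i \bmod \fm_p^kM,$$
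with the same $c_i\in R$. If $\sum f_a\,dg_a=0$, then all $c_i\in\fm_p^k$. Hence
$\sum f_a\,\de g_a$ lies in $\fm_p^kM$ for all $p$ and $k$, and so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except surjectivity]
In a filtered deformation $[f,\de g]\in F^0=R$, since $\Gr A$ is supercommutative. By
Lemma \ref{jac}, (\ref{rel}) is an odd Poisson structure.

Given $A$, $A'$ and $\phi$, embed $R$ in $E=A\times A'$ by $f\mapsto(f,\phi^*f)$. As
$\phi$ is Poisson, $[f,\de g]\in R$ holds in $E$. By projectivity, the filtrations of $A$
and $A'$ split as filtrations of left modules over the functions. Thus
$E/R\cong\Om^{>0}(X)\times\Om(X')$ is separated, and Lemma \ref{onto} gives us
$B\subset A\times A'$. The composition
$$\Om\to\Gr B\to\Gr A=\Om$$
is the identity and its first arrow is onto, so both arrows are bijective. The projection
$B\to A$ is therefore a filtered isomorphism, i.e.~$B$ is the graph of a morphism
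$A\to A'$ extending $\phi^*$. This morphism is unique, as $R$ and $\de R$ generate
$A\cong B$, and on $\Gr$ it induces the pullback of forms. Taking $\phi=\mathrm{id}$, we
see that two deformations with the same bracket are isomorphic.
\end{proof}

\section{Operators that vanish on exact forms}

A linear operator $P$ between spaces of forms has {\em order $\le k$} if
$[\dots[[P,f_0],f_1],\dots,f_k]=0$ for all {\em functions} $f_0,\dots,f_k$. Equivalently,
$P$ is local and in coordinates it differentiates the coefficients of a form at most $k$
times. We need a case of the classical formal Poincar\'e lemma (see e.g.~\cite{Sp}).

\begin{lem}\label{poin}
Let $P:\Om^n\to\Om^{\le m}$ be an even operator of order $\le2$ that vanishes on exact
forms (on constants, if $n=0$). Then $P=Qd$ for some odd operator
$Q:\Om^{n+1}\to\Om^{\le m}$ of order $\le1$.
\end{lem}
\begin{proof}
Local solutions $Q_a$ and a partition of unity $\chi_a$ give a global solution
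$\sum\chi_aQ_a$, so we work in a chart. The operators $\iota_i=\p/\p(dx^i)$ and
$\p_i=\p/\p x^i$ generate a free supercommutative algebra $S$ over $\mathbb R$. Let
$S^{n,k}$ be its part of degree $n$ in the $\iota$'s and $k$ in the $\p$'s. The
differential operators $\Om^n\to\Om^{\le m}$ are identified with
$\bigoplus_k\Om^{\le m}\otimes S^{n,k}$, where $\be\otimes s$ acts by
$\al\mapsto\be\,s(\al)$.

An element $s\in S^{n,k}$ kills $\Om^{n-1}$, so $sd=[s,d]$ on $\Om^{n-1}$. Composing an
operator with $d$ thus amounts to applying $b=[\,\cdot\,,d]$ to the factor $S$. Here $b$ is
the odd right derivation of $S$ with $b\iota_i=\p_i$, $b\p_i=0$. Let $\kappa$ be the odd
right derivation with $\kappa\p_i=\iota_i$, $\kappa\iota_i=0$. Then $b\kappa+\kappa b$ is a
derivation fixing the generators, so it equals $n+k$ on $S^{n,k}$.

Write $P=P_0+P_1+P_2$ according to $k$. By hypothesis $bP_k=0$ for each $k$, and $P_0=0$
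if $n=0$. Hence $Q=\sum_{k:\,n+k>0}\kappa P_k/(n+k)$ satisfies $bQ=P$. It is odd and of
order $\le1$, since $\kappa$ is odd and lowers $k$ by one.
\end{proof}

\section{The deformed de Rham operator}

From now on $X$ carries an odd Poisson structure.

\begin{df}
An odd operator $D$ on $\Om$ is {\bfseries\itshape admissible} if $D1=0$, if
$(D-d)\Om^n\subset\Om^{\le n}$ for all $n$, and if
$$[f,[D,g]]=\{f,g\}\qquad\mbox{for all }f,g\in R.$$
\end{df}

The square of an admissible $D$ has order $\le2$. This is Lemma \ref{jac} for
$E=\mathrm{End}_{\mathbb R}\,\Om$ and $\de=[D,\cdot\,]$, since $\de^2=[D^2,\cdot\,]$. It is
the only place where the construction needs the Jacobi identity.

\begin{thm}\label{D}
There is an admissible operator $D$ with $D^2=0$.
\end{thm}
\begin{proof}
We construct admissible operators $D_n$ such that $D_n^2=0$ on $\Om^{<n}$ and
$D_{n+1}=D_n$ on $\Om^{\le n}$. The operator equal to $D_n$ on $\Om^{\le n}$, for every $n$,
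is then the required $D$.

In a chart, let $H_{x^i}=\sum_j\{x^i,x^j\}\p_j$ act on the coefficients of forms, and
take the odd Laplacian
$$\Delta=-\tfrac12\sum_i(-1)^{|x^i|}H_{x^i}\p_i.$$
By the symmetry of the bracket,
$$[\Delta,x^j]=-\tfrac12\Bigl((-1)^{|x^j|}H_{x^j}
+\sum_i(-1)^{|x^i|+|x^i||x^j|}\{x^i,x^j\}\p_i\Bigr)=(-1)^{|x^j|+1}H_{x^j}.$$
In view of (\ref{ham}), the biderivations $[f,[\Delta,g]]$ and $\{f,g\}$ agree on the
coordinates, so they are equal. Patching these local operators by a partition of unity, we
get an admissible $D_0=d+\sum\chi_a\Delta_a$.

Suppose we have $D_n=d+r$. Then $D_n^2=dr+rd+r^2$ maps $\Om^n$ to $\Om^{\le n+1}$, has order
$\le2$, and kills the constants. It also kills the exact $n$-forms: if
$\be\in\Om^{n-1}$, then both $\be$ and $r\be$ lie in $\Om^{<n}$, so
$$D_n^2\,d\be=D_n^2(D_n\be-r\be)=D_n(D_n^2\be)-D_n^2(r\be)=0.$$
By Lemma \ref{poin}, $D_n^2=Qd$ on $\Om^n$, with $Q:\Om^{n+1}\to\Om^{\le n+1}$ odd and of
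order $\le1$. Extend $Q$ by zero to the other degrees and set
$$D_{n+1}=D_n-Q.$$
This operator is admissible, because $[f,[Q,g]]=0$. For $\al\in\Om^{\le n}$ we have
$Q\al=Qr\al=0$, hence $D_{n+1}\al=D_n\al$ and $D_{n+1}^2\al=D_n^2\al-Q\,d\al=0$.
\end{proof}

\section{Filtered deformations and odd brackets II}

\begin{proof}[Proof of surjectivity in Theorem \ref{main}]
Take $D$ from Theorem \ref{D}, and let $E=\mathrm{End}_{\mathbb R}\,\Om$ and
$\de=[D,\cdot\,]$. Then $\de^2=0$ and $[f,\de g]=\{f,g\}$. The left $R$-module $E$ is
separated, being a submodule of a product of copies of $\Om$. So is $E/R$, since $R$ has a
complement in $E$, namely the operators $a$ with $a(1)\in\Om^{>0}$. Lemma \ref{onto} gives
a differential filtered algebra $B\subset E$ and a surjective morphism $\Om\to\Gr B$.

The operator $\de f$ is the sum of the multiplication by $df$ and of $[D-d,f]$, which does
not raise the degree. Therefore
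$$(f_0\,\de f_1\cdots\de f_n)(1)=f_0\,df_1\cdots df_n+\mbox{forms of degree}<n.$$
Sending $a\in B^n$ to the degree $n$ part of $a(1)$ thus defines a left inverse of
$\Om\to\Gr B$. Hence $\Om\cong\Gr B$, and $B$ is a filtered deformation with the given
bracket.
\end{proof}

By Section 2, $B$ is independent of all choices up to a unique isomorphism of
deformations; it is the algebra $\Om_\pi(X)$ of \cite{Se1}. The map $a\mapsto a(1)$
identifies it with $\Om$ as a vector space, and since $D1=0$, its differential becomes $D$.

As an example, let $X=\Pi\fg^*$ for a finite-dimensional Lie algebra $\fg$, with odd
coordinates $\xi_i$ and $\{\xi_i,\xi_j\}=\sum c_{ij}^k\xi_k$. By (\ref{dd}) the operators
$[D,\xi_i]$ form a representation of $\fg$. Their ordered monomials, applied to $1$, have
as leading terms the monomials in the commuting variables $d\xi_i$, so they are linearly
independent. Thus the PBW theorem for $\fg$ comes out as a special case of the argument.

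\end{document}
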